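\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The Brownawell--Masser constant]{Units on the graph of Frobenius, and the Brownawell--Masser constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the Brownawell--Masser--Voloch inequality, the many-term $abc$ theorem for function fields, in positive characteristic. For every $n$ and every prime $p$ we construct a Zariski dense set of solutions of the $n$-term unit equation, with non-zero Wronskian, that attain the coefficient $\binom n2$ exactly. Thus the analog of the $n$-conjecture, which predicts a coefficient linear in $n$, fails in every positive characteristic.
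\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be the function field of a smooth projective curve $B$ of genus $g$ over an algebraically closed field $k$, and let $S\subset B$ be a finite set. Many diophantine problems over $K$ reduce to bounding the height
$$
 h(u):=-\sum_{P\in B}\min_j\ord_P u_j
$$
of a solution of the unit equation
\begin{equation}\label{unit}
 u_0+\ldots+u_{n-1}=1,\qquad n\ge 2,
\end{equation}
where the $u_j$ are $S$-units, i.e.~have no zeros or poles outside $S$. In characteristic zero the case $n=2$ is the $abc$ theorem of Stothers \cite{stothers} and Mason \cite{masonbook}. For general $n$ Mason \cite{masonnorm} gave a bound exponential in $n$. Voloch \cite{voloch} and Brownawell and Masser \cite{brma} proved that if the $u_j$ are linearly independent over $k$, then
\begin{equation}\label{BM}
 h(u)\le\binom n2\,(2g-2+|S|).
\end{equation}

The best value of the coefficient in (\ref{BM}) has been an open question since. Browkin and Brzezi\'nski \cite{brbr} found polynomial identities showing that it is at least $2n-3$, which settles the cases $n=2,3$. Their $n$-conjecture, read over function fields, predicts that $2n-3$ is the true value (they count the constant term as well, and so write $2n-5$). Vojta's conjectures \cite{vojta} predict that outside a proper closed subset of the hyperplane (\ref{unit}) one can even take $1+\varepsilon$, up to an additive constant.

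In characteristic $p>0$ linear independence over $k$ no longer suffices, as a solution can be raised to the power $p$; see \cite{dema} for the structure of the set of all solutions. The hypothesis under which (\ref{BM}) survives is that the Wronskian of $u_0,\ldots,u_{n-1}$, formed with the Hasse derivatives of orders $0,\ldots,n-1$, is non-zero. Following the terminology of St\"ohr and Voloch \cite{stvo}, we call such solutions {\em classical}. For $p\ge n$ this means exactly that the $u_j$ are linearly independent over $K^p$, see \cite{gavo}. The inequality in positive characteristic and its generalizations were developed by Wang \cite{wang1,wang2}, Hsia and Wang \cite{hswa}, and Cherry and Toropu \cite{chto}. To our knowledge, no classical solutions requiring a coefficient larger than $2n-3$ were known in any characteristic.

In this paper we answer the question in positive characteristic. We obtain from Newton's interpolation formula a solution of (\ref{unit}) on $\PP^1\times\PP^1$, and compute its pullback to the graph of Frobenius. The result is the following.

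\begin{thm}\label{thm:main}
Let $k$ have characteristic $p>0$, let $K=k(t)$, and let $n\ge 2$. For infinitely many powers $q$ of $p$, equation (\ref{unit}) has a classical solution in $S$-units, with $S=\PP^1(\FF_q)$, such that
$$
 h(u)=\binom n2(q-1)=\binom n2\,(|S|-2).
$$
Taken together, these solutions are Zariski dense over $K$ in the hyperplane (\ref{unit}).
\end{thm}

Thus (\ref{BM}) is attained with equality, and the coefficient cannot be lowered by removing an exceptional set, by allowing an additive constant, or by taking $p$ large with respect to $n$. We deduce that $\binom n2$ is the best coefficient for every function field of positive characteristic (corollary \ref{cor:anycurve}). We also treat curves on Fermat hypersurfaces (corollary \ref{cor:fermat}) and pairwise coprime polynomials (proposition \ref{prop:coprime}). In each case the upper bound is known, and what is new is the construction showing its sharpness. The question in characteristic zero remains open, see remark \ref{rem:char0}.

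\section{Wronskians and the unit equation}
Throughout the paper we write
$$
 m:=n-1,\qquad N:=\binom n2=1+2+\ldots+m.
$$
For a separating element $t\in K$ we denote by $D_t^{(i)}$ the Hasse derivatives, so that $D_t^{(i)}t^l=\binom li t^{l-i}$, and we set
$$
 W_t(f_0,\ldots,f_m):=\det\left(D_t^{(i)}f_j\right)_{0\le i,j\le m}.
$$
We recall from \cite[sec.~1]{stvo} that for $f\in K$ and for another separating element $z$,
\begin{equation}\label{rules}
 W_t(ff_0,\ldots,ff_m)=f^n\,W_t(f_0,\ldots,f_m);\qquad W_z=(dt/dz)^N\,W_t.
\end{equation}
In particular being classical does not depend on $t$, and is preserved by finite separable extensions of $K$. Under such an extension the height is multiplied by the degree. If $z$ is a local parameter at $P$, then $D_z^{(i)}$ takes functions regular at $P$ to functions regular at $P$, and lowers the order of any function by at most $i$.

Given a solution of (\ref{unit}) with all $u_j\ne0$, we put $u_n:=-1$, and for $P\in B$ we define
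$$
 e_P:=-\min_{0\le j\le n}\ord_Pu_j,\qquad
 \nu_P:=\#\lbrace\, 0\le j\le n\mid \ord_Pu_j>-e_P\rbrace.
$$
By (\ref{unit}), including $u_n$ does not change the minimum. Thus $e_P\ge0$ and $h(u)=\sum_P e_P$. The following is the Wronskian estimate of \cite{voloch,brma,wang1}. We include the proof, since we use it in all characteristics and in this precise form.

\begin{lm}\label{lm:upper}
Every classical solution of (\ref{unit}) satisfies
$$
 h(u)\le N(2g-2)+\sum_{P\in B}\min(N,\,m\nu_P).
$$
In particular classical solutions in $S$-units satisfy (\ref{BM}).
\end{lm}
\begin{proof}
By (\ref{rules}), the expression
$$
 \omega:=\frac{W_t(u_0,\ldots,u_m)}{u_0\cdots u_n}\,(dt)^N
$$
is a non-zero rational $N$-differential independent of $t$. Let $z$ be a local parameter at $P$, and put $f_j:=z^{e_P}u_j$. The functions $f_0,\ldots,f_n$ are regular at $P$, their sum is zero, and one of them, say $f_l$, does not vanish at $P$. Any $n$ of them have the same Wronskian up to sign, so that
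$$
 \omega=\pm\frac{z^{e_P}}{f_l}\,
 \det\left(\frac{D_z^{(i)}f_j}{f_j}\right)_{0\le i\le m,\ j\ne l}(dz)^N.
$$
The entries in row $i$ have poles of order at most $i$, and at most $\nu_P$ columns contain a pole. Hence $\ord_P\omega\ge e_P-\min(N,m\nu_P)$. We now sum over $P$, using $\deg\omega=N(2g-2)$. For the last statement, note that $\nu_P=0$ for $P\notin S$.
\end{proof}

\section{The pullback to the graph of Frobenius: Newton's formula}
For the rest of the paper $k$ has characteristic $p>0$. Let $t,T$ be coordinates on $\PP^1\times\PP^1$, and let $q$ be a power of $p$. The curve $T=t^q$ meets the diagonal in $q+1$ points, while it meets each fiber of either projection in just one point. We thus look for a solution of (\ref{unit}) in $k(t,T)$ whose zeros and poles lie only on the diagonal and on fibers, and whose degree in $T$ is as large as possible.

Restricting a function of two variables to the graph of Frobenius is a familiar device from the methods of Stepanov and Bombieri \cite{bombieri} and of St\"ohr and Voloch \cite{stvo}, where it serves to bound the number of rational points. Here we use it to produce extremal examples.

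\smallskip
Let $H_d$ denote the complete homogeneous symmetric polynomial of degree $d$, with $H_0=1$. Newton's interpolation formula for $x^m$ at the nodes $x_1,\ldots,x_m$ is the identity
\begin{equation}\label{newton}
 x^m=\sum_{j=0}^{m}H_{m-j}(x_1,\ldots,x_{j+1})\prod_{r=1}^{j}(x-x_r),
\end{equation}
where for $j=m$ the coefficient is $1$, so that no variable $x_{m+1}$ occurs. It holds over the integers. Indeed, the generating function $\sum_d H_dz^d=\prod_r(1-x_rz)^{-1}$ gives, for $d\ge1$,
$$
 H_d(x_1,\ldots,x_j,x)-H_d(x_1,\ldots,x_{j+1})=(x-x_{j+1})H_{d-1}(x_1,\ldots,x_{j+1},x).
$$
Put $R_j:=H_{m-j}(x_1,\ldots,x_j,x)\prod_{r\le j}(x-x_r)$. Then the $j$-th summand in (\ref{newton}) is $R_j-R_{j+1}$ for $j<m$, and is $R_m$ for $j=m$. The sum is therefore $R_0=x^m$.

We now fix distinct elements $a_1,\ldots,a_m\in\overline{\FF}_p\subset k$, and substitute
$$
 x=\frac1{t-T},\qquad x_r=\frac1{a_r-T},\qquad\text{so that}\qquad
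 x-x_r=\frac{a_r-t}{t-T}\,x_r.
$$
After multiplying by $(t-T)^m$, formula (\ref{newton}) becomes $U_0+\ldots+U_m=1$, where
\begin{equation}\label{U}
\begin{aligned}
 U_j(t,T)&:=c_j(T)\,(t-T)^{m-j}\prod_{r=1}^j(a_r-t),\\
 c_j(T)&:=x_1\cdots x_j\,H_{m-j}(x_1,\ldots,x_{j+1})\in\overline{\FF}_p(T).
\end{aligned}
\end{equation}

\begin{lm}\label{lm:poles}
Each $c_j$ is non-zero, has no poles other than $a_1,\ldots,a_m$, and vanishes to order at least $m$ at $T=\infty$. At $T=a_r$ it is regular if $j<r-1$, has a pole of order exactly $m-j$ if $j=r-1$, and has a pole of order exactly $m-j+1$ if $j\ge r$.
\end{lm}
\begin{proof}
At $T=a_r$ the function $x_r$ has a simple pole, while the other $x_i$ are regular and non-zero. The polynomial $H_{m-j}$ is monic of degree $m-j$ in each of its variables, which gives the orders of the poles. In particular every $c_j$ has a pole at $a_1$, and so is non-zero. Finally, $c_j$ is homogeneous of degree $m$ in the $x_r$, each of which vanishes at infinity.
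\end{proof}

We call a power $q$ of $p$ {\em admissible} for $a_1,\ldots,a_m$ if $q\ge n$ and $\FF_q$ contains all the $a_r$ and all the finite zeros of $c_0,\ldots,c_m$. These are finitely many elements of $\overline{\FF}_p$, and they do not depend on $q$, so there are infinitely many admissible $q$. For such $q$ we set
\begin{equation}\label{u}
 u_j(t):=U_j(t,t^q),\qquad j=0,\ldots,m.
\end{equation}

\begin{prop}\label{prop:height}
The functions (\ref{u}) form a solution of (\ref{unit}) in $S$-units for $S=\PP^1(\FF_q)$, and $h(u)=N(q-1)$.
\end{prop}
\begin{proof}
The polynomial $t-t^q$ has simple zeros at the points of $\FF_q$ and no others. For $\gamma\in\FF_q$ we have $t^q-\gamma=(t-\gamma)^q$. As $q$ is admissible, every factor in (\ref{U}) thus pulls back to an $S$-unit.

We compute the numbers $e_P$. At $P=a_r$, lemma \ref{lm:poles} shows that $u_j$ is regular for $j<r-1$, and that
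$$
\begin{aligned}
 \ord_{a_r}u_{r-1}&=-q(m-r+1)+(m-r+1)=-(q-1)(m-r+1),\\
 \ord_{a_r}u_j&=-q(m-j+1)+(m-j)+1=-(q-1)(m-j+1)
\end{aligned}
$$
for $j\ge r$. Hence $e_{a_r}=(q-1)(m-r+1)$. At every other finite point all the $u_j$ are regular. They are also regular at infinity, where
$$
 \ord_\infty u_j\ge qm-q(m-j)-j=j(q-1)\ge0.
$$
Adding up, we get $h(u)=(q-1)\sum_{r=1}^m(m-r+1)=N(q-1)$.
\end{proof}

\begin{prop}\label{prop:classical}
The solution (\ref{u}) is classical. If $p\ge n$, then $u_0,\ldots,u_m$ are linearly independent over $K^p$.
\end{prop}
\begin{proof}
Viewed as a polynomial in $t$ over $k(T)$, the function $U_j$ has degree $m$, and vanishes at $t=T$ to order exactly $m-j$. Thus $U_0,\ldots,U_m$ is a basis of the space of polynomials of degree at most $m$ over $k(T)$. Substituting $T=t^q$, we obtain
$$
 (u_0,\ldots,u_m)=(1,t,\ldots,t^m)\,M,\qquad M\in\operatorname{GL}_n\bigl(k(t^q)\bigr).
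$$
For $0<i<q$ we have $D_t^{(i)}t^q=0$. By the Leibniz rule the operators $D_t^{(i)}$ with $i\le m<q$ commute with multiplication by $t^q$, and so are $k(t^q)$-linear. The matrix $\bigl(D_t^{(i)}t^j\bigr)$ is triangular with ones on the diagonal, whence
$$
 W_t(u_0,\ldots,u_m)=W_t(1,t,\ldots,t^m)\det M=\det M\ne0.
$$
If $p\ge n$, then $1,t,\ldots,t^m$ are linearly independent over $K^p=k(t^p)$. Since $M$ is invertible over this field, so are the $u_j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
In view of propositions \ref{prop:height} and \ref{prop:classical}, only the density remains to be shown. We use $u_0,\ldots,u_{m-1}$ as coordinates on the hyperplane (\ref{unit}). Given a non-zero polynomial $\Phi\in k[t][X_0,\ldots,X_{m-1}]$, we must find a solution (\ref{u}) at which it does not vanish.

Regard $t,T,a_1,\ldots,a_m$ for the moment as independent variables. The functions $y_r:=x_r/x=(t-T)/(a_r-T)$ are then algebraically independent over $k(t)$, and
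$$
 U_j=H_{m-j}(y_1,\ldots,y_{j+1})\prod_{r=1}^j(1-y_r).
$$
For $j<m$ this is a polynomial in $y_1,\ldots,y_{j+1}$ of positive degree in $y_{j+1}$. Hence $U_0,\ldots,U_{m-1}$ are algebraically independent over $k(t)$, and for large $l$
$$
 \Psi:=\Phi(U_0,\ldots,U_{m-1})\prod_{r=1}^m(a_r-T)^l
$$
is a non-zero element of $k[t,T,a_1,\ldots,a_m]$. Since $\overline{\FF}_p$ is infinite, we can specialize the $a_r$ to distinct elements of $\overline{\FF}_p$ so that $\Psi(t,T)$ stays non-zero. Now take an admissible $q$ larger than the degree of $\Psi$ in $t$. Distinct monomials of $\Psi$ remain distinct after substituting $T=t^q$. Thus $\Psi(t,t^q)\ne0$, and so $\Phi(u_0,\ldots,u_{m-1})\ne0$.
\end{proof}

\begin{rem}
The first case where $\binom n2>2n-3$ is $n=4$, and it can be checked by hand. Take $p=q=7$ and $(a_1,a_2,a_3)=(1,2,4)$. With $T=t^7$ the solution is
$$
\begin{aligned}
 u_0&=\frac{(t-T)^3}{(1-T)^3},&
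 u_1&=\frac{3T(T-3)(t-T)^2(1-t)}{(1-T)^3(2-T)^2},\\
 u_2&=\frac{3T^2(t-T)(1-t)(2-t)}{(1-T)^2(2-T)^2(4-T)},\quad&
 u_3&=\frac{(1-t)(2-t)(4-t)}{(1-T)(2-T)(4-T)}.
\end{aligned}
$$
The orders at the eight points of $S$ are
$$
\begin{array}{c|rrrrrrrr}
 t&0&1&2&3&4&5&6&\infty\\ \hline
 u_0&3&-18&3&3&3&3&3&0\\
 u_1&9&-18&-12&9&2&2&2&6\\
 u_2&15&-12&-12&1&-6&1&1&12\\
 u_3&0&-6&-6&0&-6&0&0&18
\end{array}
$$
Thus $h(u)=18+12+6=36=6\,(|S|-2)$, whereas $2n-3=5$.
\end{rem}

\section{The best constants}
We first pass to arbitrary curves and arbitrary sizes of $S$. For $s\ge3$ let $h_{\max}(s)$ be the largest height of a classical solution of (\ref{unit}) in $S$-units of $K$, over all sets $S\subset B$ with $|S|\le s$. We set $h_{\max}(s)=0$ if there is no such solution.

\begin{cor}\label{cor:anycurve}
For every curve $B$ over $k$ and every $n\ge2$ there is a constant $C$ such that for all $s\ge3$
$$
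 \binom n2(2g-2+s)-C\le h_{\max}(s)\le\binom n2(2g-2+s).
$$
If $B=\PP^1$, the upper bound is attained for a set of $s$ of positive lower density.
\end{cor}
\begin{proof}
The upper bound is lemma \ref{lm:upper}. For the lower bound, fix one solution (\ref{u}) and a separating element $z\in K$, of degree $d$. For $e\ge1$ prime to $p$, substitute $t=z^e$. This gives a classical solution in $K$ of height $de\,N(q-1)$. Its zeros and poles lie over the points $z=0$, $z=\infty$ and $z^{e(q-1)}=1$, so that
$$
 h_{\max}\bigl(de(q-1)+2d\bigr)\ge N\,de(q-1).
$$
Consecutive integers prime to $p$ differ by at most $2$, and $h_{\max}$ is non-decreasing, which gives the lower bound. For $B=\PP^1$ we can take $d=1$, and the last inequality then matches the upper bound.
\end{proof}

\begin{rem}
For solutions that are only assumed linearly independent over $K^{p^e}$, the bound (\ref{BM}) is known to hold with the coefficient $p^{e-1}\binom n2$, see \cite{wang2,hswa}. For $p\ge n$ this is also attained. Indeed, by proposition \ref{prop:classical} the $p^{e-1}$-th powers of the functions (\ref{u}) are linearly independent over $K^{p^e}$, and they form a solution of height $p^{e-1}N(q-1)$ with the same set $S$.
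\end{rem}

In \cite{voloch} the inequality was applied to diagonal equations. Let $d\ge2$ be prime to $p$, and let $X_d\subset\PP^n$ be the Fermat hypersurface $Y_0^d+\ldots+Y_m^d=Y_n^d$. We call a map $\varphi:B\to X_d$ classical if the functions $(Y_j/Y_n)^d$, for $0\le j\le m$, pull back to a classical solution of (\ref{unit}). We write $\deg\varphi:=\deg\varphi^*\calO(1)$.

\begin{cor}\label{cor:fermat}
Every classical map to $X_d$ from a curve of genus $g$ satisfies
$$
 \binom n2(2g-2)\ge(d-n^2+1)\deg\varphi.
$$
On the other hand, the images of the classical maps satisfying
$$
 \binom n2(2g-2)<(d-1)\deg\varphi
$$
are Zariski dense in $X_d$.
\end{cor}
\begin{proof}
For the solution defined by $\varphi$ we have $h(u)=d\deg\varphi$ and $\sum_P\nu_P\le(n+1)\deg\varphi$, so the first inequality follows from lemma \ref{lm:upper}.

Conversely, take a solution (\ref{u}), and let $B\to\PP^1$ be the cover obtained by adjoining $d$-th roots of all the $u_j$. Let $D$ be its degree. The cover is tame and unramified outside $\PP^1(\FF_q)$, and its ramification indices divide $d$. By the Riemann--Hurwitz formula
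$$
 2g-2\le D\left((q+1)\frac{d-1}{d}-2\right)<D(q-1)\frac{d-1}{d}.
$$
The roots define a classical map $\varphi:B\to X_d$ with $d\deg\varphi=DN(q-1)$, and the second inequality follows.

Finally, $X_d$ is irreducible, and raising the coordinates to the power $d$ maps it finitely onto the closure of the hyperplane (\ref{unit}). If all these curves lay in a proper closed subset of $X_d$, then all the solutions (\ref{u}) would lie in a proper closed subset of the hyperplane. This contradicts the density proved above.
\end{proof}

For pairwise coprime terms the Wronskian gives a smaller coefficient, as in the theorem of Shapiro and Sparer \cite{shsp}. Let $f_0,\ldots,f_n\in k[t]$ be pairwise coprime polynomials with sum zero and $W_t(f_0,\ldots,f_m)\ne0$, and let $\rho$ be the number of distinct roots of their product. For the solution $u_j=-f_j/f_n$ we have $\nu_P\le1$ at every finite point, so lemma \ref{lm:upper} yields
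\begin{equation}\label{coprime}
 \max_j\deg f_j\le(n-1)\rho-\binom n2.
\end{equation}

\begin{prop}\label{prop:coprime}
Let $p\ge n$. For every power $q\ge p$ of $p$ there are polynomials $f_0,\ldots,f_n$ as above with
$$
 \max_j\deg f_j=(n-1)(q+1),\qquad \rho\le q+2n(n-1).
$$
Thus the coefficient $n-1$ in (\ref{coprime}) is best possible.
\end{prop}
\begin{proof}
Let $V$ be the space of polynomials of degree at most $m$ over $k$. Since $p>m$, all the binomial coefficients $\binom mi$ are non-zero in $k$, so the tensor $(t-T)^m\in V\otimes V$ is non-degenerate. Every basis $(g_j)$ of $V$ thus determines a basis $(g_j^*)$ by
$$
 (t-T)^m=\sum_{j=0}^m g_j^*(T)\,g_j(t),
$$
and $(g_j)\mapsto(g_j^*)$ is an automorphism of the irreducible variety of bases of $V$. The bases consisting of pairwise coprime polynomials of degree exactly $m$ form a non-empty open set. We can therefore choose $(g_j)$ so that both bases lie in this set. For $b\in k$ we put
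$$
 f_j:=g_j^*(t^q+b)\,g_j(t)\quad(0\le j\le m),\qquad f_n:=-(t-t^q-b)^m.
$$
These polynomials have sum zero. As in proposition \ref{prop:classical}, the vector $(f_0,\ldots,f_m)$ is obtained from $(1,t,\ldots,t^m)$ by an invertible matrix over $k(t^q)$, so its Wronskian is non-zero.

Let $Z$ be the set of all roots of the $g_j$ and the $g_j^*$. Suppose that $\tau$ is a common root of two of the polynomials $f_0,\ldots,f_n$. If neither of them is $f_n$, then by the coprimality of each basis both $\tau$ and $\tau^q+b$ lie in $Z$. If one of them is $f_n$, then $\tau=\tau^q+b$, and again both lie in $Z$. Hence the $f_j$ are pairwise coprime as soon as $b$ avoids the finite set $\lbrace\sigma-\tau^q\mid\sigma,\tau\in Z\rbrace$.

For $j\le m$ the polynomial $f_j$ has degree $m(q+1)$ and at most $2m$ distinct roots, while $f_n$ has degree $mq$ and $q$ distinct roots. This gives the stated bounds.
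\end{proof}

\begin{rem}\label{rem:char0}
The identity $U_0+\ldots+U_m=1$ also holds in characteristic zero, but there $t^q-\gamma$ has $q$ distinct roots for every $\gamma\ne0$, and the count of zeros and poles in proposition \ref{prop:height} breaks down. We thus obtain no counterexample to the $n$-conjecture over the complex numbers. Theorem \ref{thm:main} does restrict the possible proofs. For any given $n$, an argument that lowers the coefficient $\binom n2$, even outside an exceptional set, must fail for classical solutions in every positive characteristic, however large.
\end{rem}

\end{document}
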